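\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\bsq}{\hfill\vrule height .9ex width .8ex depth -.1ex\medskip}

\begin{document}

\begin{center}
{\Large\bf Integral Circle Packings Generated by\\[3pt] Apollonian Configurations}\\[14pt]
(Claude. Autonomous unpublished manuscript)\\[14pt]
{\bf ABSTRACT}
\end{center}

An Apollonian configuration is a finite circle packing whose gaps are all curvilinear triangles. It generates an infinite packing when each gap is filled, again and again, with a M\"obius image of the configuration, according to a fixed rule. Inserting one circle per gap gives the Apollonian packing, and inserting three gives the packing of Guettler and Mallows. In both cases all curvatures can be made integers. We determine all configurations and all rules with this property. The irreducible configurations that occur have as tangency graph the tetrahedron, the hexagonal bipyramid, or a tree of cubes with a pyramid erected on every face. There are therefore infinitely many of them, and the number of circles they insert is $1$, $5$ or $8k+3$. Only the two classical ones remain integral regardless of how the copies are rotated.

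\section{Introduction}

Three mutually tangent circles enclose a curvilinear triangle. The Apollonian packing is obtained by inscribing a circle in this triangle and repeating the step in each triangle that results. If the first four circles have integer curvatures, then so do all later ones. Graham, Lagarias, Mallows, Wilks and Yan \cite{GLMWY} account for this by a group of integer matrices acting on the coordinates of the circles.

Guettler and Mallows \cite{GM} found a second construction of this kind. They place three circles in each triangle, so that the six circles involved touch like the vertices of an octahedron. The curvatures can again all be integers.

Butler, Graham, Guettler and Mallows \cite{BGGM} then observed that any finite pattern with triangular gaps can serve as the repeated step. They called such a pattern an {\em Apollonian configuration}. They singled out the {\em irreducible} ones, from which all others are composed, and showed how to compute the new curvatures from the old ones within a small number field. There is an irreducible configuration for every triangulation of the sphere with no separating triangle, so there are a great many.

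This leaves the problem of deciding which configurations generate packings with integer curvatures. As far as we know, it was not known even whether infinitely many irreducible ones do. This paper solves the problem.

Two examples show what can happen. Start from three circles of curvature $3$. There is an irreducible configuration that places five circles between them, with curvatures
\begin{equation}\label{ex1}
23,\ 39,\ 39,\ 75,\ 75 .
\end{equation}
Start instead from circles of curvatures $1,2,2$. There is one that places eleven circles, with curvatures
\begin{equation}\label{ex2}
16,\ 16,\ 31,\ 36,\ 36,\ 50,\ 50,\ 52,\ 52,\ 73,\ 103 .
\end{equation}
Neither pattern has threefold symmetry, so each fits into a gap in three ways. In both cases exactly one system of choices gives an integral packing. We show that the first example is isolated, that the second begins an infinite family, and that there is nothing else.

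The closest earlier work is that of Kontorovich and Nakamura \cite{KN}. They attach to each polyhedron a packing generated by reflections in its faces, and ask when that packing is integral. The superintegral case of their question was recently settled by Allcock, Devlin, Felikson, Kontorovich and Whitehead \cite{ADFKW}. A reflection copies a configuration into a gap using that gap's own face as the outer face. The construction of \cite{BGGM} uses one outer face throughout, so the two problems differ in general. They agree for \eqref{ex1} and \eqref{ex2}, which are symmetric enough. Those two packings can be reached by the gluing methods of \cite{KN}, and we do not claim them as new.

Several tools are borrowed. The use of an invariant lattice to study integral packings follows \cite{GLMWY,KN}. Our edge parameters are a form of the cross ratio parameters of Kojima, Mizushima and Tan \cite{KMT}. Their description by determinants goes back to Penner \cite{Pe}, and was applied to rings of tangent circles by Mathews and Zymaris \cite{MZ}. The integer sequences that appear are the friezes of Conway and Coxeter \cite{CC} and of Holm and J{\o}rgensen \cite{HJ}. We prove the one fact about them that we need.

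\section{Summary of Main Results}

We work with closed round disks on the Riemann sphere. A disk bounded by a circle of radius $r$ has curvature $1/r$ if it is bounded and $-1/r$ otherwise, and a half-plane has curvature $0$. M\"obius transformations are always orientation-preserving.

An {\em Apollonian configuration} $\sC$ is a finite family of at least four disks with disjoint interiors, such that each component of the complement, or {\em gap}, is bounded by three mutually tangent disks. Its tangency graph triangulates the sphere, and we speak of the vertices, edges and faces of $\sC$. By the Koebe--Andreev--Thurston theorem \cite{St}, every simplicial triangulation of the sphere arises in this way, uniquely up to M\"obius transformations and reflection.

The three tangency points of a face $f$ lie on a circle, which bounds a {\em dual disk} $\Delta_f$ containing the gap. Dual disks have disjoint interiors, and two of them touch exactly when their faces share an edge.

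Fix a face $f_0$, the {\em outer face}, and let $\Delta$ be the closure of the complement of $\Delta_{f_0}$. The other faces, and the disks not in $f_0$, are called {\em inner}. A {\em rule} chooses, for each inner face $f$, a M\"obius transformation $g_f$ that takes the three outer disks to the three disks of $f$ and takes $\Delta$ to $\Delta_f$. There are three choices for each $f$. The rule generates the packing $\sP$ consisting of $\sC$ and its images under all products of the $g_f$. The rule is {\em integral} if some M\"obius image of $\sP$ has only integer curvatures.

A configuration is {\em irreducible} if every $3$-cycle of its graph bounds a face. Any other $3$-cycle splits it into two smaller configurations, which share three disks. Splitting along all such cycles gives its irreducible {\em factors}.

To {\em cap} a plane graph is to add a vertex in each face and join it to the vertices of that face. The added vertices are the {\em apexes}. A {\em cube tree} is the boundary graph of $k\ge1$ cubes glued face to face in the pattern of a tree. For $k=0$ we take it to be a $4$-cycle. Capping a $4$-cycle gives the octahedron, and capping a $6$-cycle gives the hexagonal bipyramid. All these capped graphs are irreducible.

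An {\em apex set} for $\sC$ is a set containing exactly one vertex of each $3$-cycle. A rule {\em preserves apexes} if each $g_f$ takes the apex of $f_0$ to the apex of $f$. For a given apex set exactly one rule does so.

\begin{theorem}\label{main}
A rule for an Apollonian configuration $\sC$ is integral if and only if one of the following holds.
\begin{enumerate}
\item[(i)] Every factor of $\sC$ is a tetrahedron.
\item[(ii)] Every factor of $\sC$ is an octahedron.
\item[(iii)] There is an apex set, preserved by the rule, for which every factor is a capped cube tree.
\item[(iv)] There is an apex set, preserved by the rule, for which every factor is a capped $6$-cycle.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor1}
An irreducible configuration has an integral rule if and only if it is the tetrahedron, the hexagonal bipyramid or a capped cube tree. The outer face may be chosen arbitrarily. The possible numbers of inner disks are $1$, $5$ and $8k+3$ for $k\ge0$.
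\end{corollary}

\begin{corollary}\label{cor2}
A configuration with more than one integral rule is of type (i) or (ii). In particular, among irreducible configurations with a threefold rotational symmetry of the outer face, only the tetrahedron and the octahedron generate integral packings.
\end{corollary}

In \S3 we attach a number $d_e\ge1$ to each edge and record its properties. In \S4 we show that an integral rule preserves a lattice, so that all the $d_e$ lie in $\sqrt D\,\QQ$ for one squarefree $D$. In \S5 we control their denominators through the action on a Bruhat--Tits tree. This gives Theorem~\ref{criterion}, an arithmetic criterion for integrality. In \S6 we find the configurations that meet the criterion and deduce the results above. Some remarks follow in \S7.

\section{Edge Parameters and Friezes}

We use the augmented curvature-center coordinates of \cite{LMW,GLMWY}. A disk of curvature $\beta\neq0$ whose boundary has center $(x,y)$ corresponds to the vector
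$$\bn=(\bar\beta,\beta,\beta x,\beta y),\qquad \bar\beta=\beta(x^2+y^2)-1/\beta ,$$
and half-planes are obtained as limits. These are unit vectors for the Lorentz form
$$\langle \bn,\bn'\rangle=n_3n_3'+n_4n_4'-\tfrac12(n_1n_2'+n_2n_1').$$
M\"obius transformations act on them linearly, through $SO(3,1)$, and null lines correspond to points of the sphere. For disks $a,b$ with disjoint interiors put
$$\lambda(a,b)=\sqrt{(1-\langle \bn_a,\bn_b\rangle)/2}.$$
Then $\lambda(a,b)\ge1$, with equality exactly when the disks touch. If the edge $e=uv$ lies in the faces $f=uva$ and $f'=uvb$, its {\em parameter} is $d_e=\lambda(a,b)$.

Send the tangency point of $u$ and $v$ to $\infty$. Exchanging the names of $u$ and $v$ if necessary, we may take $u=\{x\le0\}$ and $v=\{x\ge1\}$, with $a$ and $b$ the disks of diameter $1$ centered at $\frac12$ and $\frac12+id_e$. We call this the {\em frame} of $e$. In it $f$ has tangency points $\infty,0,1$, and $f'$ has tangency points $\infty,id_e,1+id_e$.

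Let $\bk_f$ be the vector of $\Delta_f$, and write $d=d_e$. In the frame of $e$ we have
\begin{gather*}
\bn_u+\bn_v=(2,0,0,0),\qquad \bn_a=(0,2,1,0),\qquad \bn_b=(2d^2,2,1,2d),\\
\bk_f=(0,0,0,-1),\qquad \bk_{f'}=(2d,0,0,1).
\end{gather*}
Hence, in every position,
\begin{equation}\label{cross}
\bn_b=\bn_a-2d\,\bk_f+d^2(\bn_u+\bn_v),\qquad \bk_{f'}=-\bk_f+d\,(\bn_u+\bn_v).
\end{equation}
The curvature $\kappa_f$ of $\Delta_f$ satisfies the classical relation
\begin{equation}\label{dual}
\kappa_f^2=\beta_u\beta_v+\beta_v\beta_a+\beta_a\beta_u .
\end{equation}

A {\em frieze} of period $n\ge2$ is a sequence $\bs_j\in\RR^2$, $j\in\ZZ$, such that
$$\bs_{j+n}=-\bs_j,\qquad [\bs_j,\bs_{j+1}]=1,\qquad [\bs_i,\bs_j]>0\quad(i<j<i+n),$$
where brackets denote the determinant. Its {\em entries} are the numbers $d_j=[\bs_{j-1},\bs_{j+1}]$. They are positive if $n\ge3$ and zero if $n=2$. They satisfy
\begin{equation}\label{rec}
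\bs_{j-1}+\bs_{j+1}=d_j\bs_j,\qquad [\bs_{j-1},\bs_{j+2}]=d_jd_{j+1}-1 .
\end{equation}

\begin{lemma}\label{flower}
Let $u$ be a disk of $\sC$ with neighbors $a_0,\dots,a_{n-1}$ in cyclic order. There is a frieze of period $n$ with $[\bs_i,\bs_j]=\lambda(a_i,a_j)$ for $0\le i<j<n$. Its entries are the parameters of the edges $ua_j$. They determine $u$ and its neighbors up to a M\"obius transformation.
\end{lemma}

\paragraph{Proof.}
Make $u$ the lower half-plane, with $a_j$ of diameter $\delta_j$ touching it at $x_j$, where $x_0<\dots<x_{n-1}$. Direct computation gives $\lambda(a_i,a_j)=|x_i-x_j|/\sqrt{\delta_i\delta_j}$. So we may take $\bs_j=(1,x_j)/\sqrt{\delta_j}$ and extend by $\bs_{j+n}=-\bs_j$. By \eqref{rec} the entries determine the $\bs_j$ up to $SL(2,\RR)$.
\bsq

\begin{lemma}\label{ear}
Suppose that a frieze of period $n\ge3$ has all its entries in $\sqrt D\,\ZZ$, where $D$ is a squarefree positive integer. Then $D\le3$. Write $\sqrt D=2\cos(\pi/m)$ with $m\in\{3,4,6\}$. Then $m-2$ consecutive terms of $d_1,\dots,d_{n-1}$ equal $\sqrt D$. Moreover $n\ge m$, and $[\bs_i,\bs_{i+m-1}]=1$ for some $i$. If $n=m$, all entries equal $\sqrt D$.
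\end{lemma}

\paragraph{Proof.}
Put $q=\sqrt D$ and $y_j=[\bs_0,\bs_j]$. Then $y_0=y_n=0$, the terms in between are positive, and $y_{j-1}+y_{j+1}=d_jy_j$. At the first index where $y_j$ is maximal we get $d_j<2$. So $D\le3$.

Let $\theta=\pi/m$ and $\sigma_l=\sin((l+2)\theta)/\sin((l+1)\theta)$ for $0\le l\le m-3$. These numbers decrease from $\sigma_0=q$ to $\sigma_{m-3}=1/q$, and $\sigma_{l+1}=q-1/\sigma_l$. The ratios $\rho_j=y_{j+1}/y_j$ satisfy $\rho_j=d_j-1/\rho_{j-1}$, with $\rho_0=\infty$.

Suppose that no $m-2$ consecutive terms equal $q$. Let $l(j)\le m-3$ be the length of the run of $q$'s at the end of $d_1,\dots,d_j$. We claim that $\rho_j\ge\sigma_{l(j)}$. If $d_j=q$, this follows by induction from the two recurrences. Otherwise $d_j\ge2q$, and induction gives $\rho_j\ge2q-q=\sigma_0$. The claim contradicts $\rho_{n-1}=0$.

So $d_{i+1}=\dots=d_{i+m-2}=q$ for some $i$. Then $[\bs_i,\bs_{i+k}]=\sin k\theta/\sin\theta$ for $0\le k\le m-1$. This is nonzero for $k\geq1$, so $n\ge m$, and it equals $1$ for $k=m-1$. If $n=m$, then
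$$d_i=[\bs_{i+1},\bs_{i+m-1}]=\sin((m-2)\theta)/\sin\theta=q,$$
and in the same way $d_{i-1}=q$.
\bsq

\section{The Invariant Lattice}

In this section we fix an integral rule for a configuration with at least five disks. Let $G$ be the group generated by the $g_f$.

\begin{lemma}\label{irred}
The group $G$ acts irreducibly on $\RR^4$.
\end{lemma}

\paragraph{Proof.}
An invariant plane either has a null radical, or else it or its orthogonal complement contains exactly two null lines. So if $G$ is reducible, it preserves a non-null line, or a set of one or two points of the sphere.

Suppose first that $g\eta=\pm\eta$ for all $g\in G$, with $\eta\ne0$. Then $\langle\eta,\bn\rangle$ takes only finitely many values on the disks of $\sP$. Let $e=uv$ be an edge of $\sC$ and $f=uva$ a face containing it. Filling a gap at the tangency point of $u$ and $v$ creates a new gap at that point, with a new third disk. So infinitely many disks of $\sP$ touch both $u$ and $v$. As in \eqref{cross}, their vectors have the form
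$$\bn_a-2t\,\bk_f+t^2(\bn_u+\bn_v)$$
for distinct values of $t$. It follows that $\eta$ is orthogonal to $\bk_f$ and to $\bn_u+\bn_v$. Applying this to the three edges of $f$ shows that $\eta$ is orthogonal to a basis, a contradiction.

Now suppose that $G$ preserves a set of one or two points. A M\"obius transformation that exchanges two points is an involution. No $g_f$ is an involution, since it maps $\Delta$ properly into itself. So all the $g_f$ fix a point $\zeta$. If $\zeta$ were in $\Delta$, it would lie in every inner dual disk, which is impossible.

Send $\zeta$ to $\infty$. Then $\Delta$ is bounded and each $g_f$ is a contracting similarity. All tangency points are finite, so $\beta_u+\beta_v>0$ for every edge $uv$. Choose the outer edge for which this sum is least, and let $f$ be the inner face containing it. The three sums for $f$ are the three outer sums multiplied by a number greater than $1$. None of them can equal the least outer sum, a contradiction.
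\bsq

\begin{lemma}\label{lattice}
The group $G$ preserves a lattice $L\subset\RR^4$ that contains the vectors of all disks of $\sP$. The Lorentz form is rational on $L$.
\end{lemma}

\paragraph{Proof.}
Let $W$ be the group of linear functionals that are integral on the vectors of $\sP$. It is discrete, because those vectors span $\RR^4$. It is nonzero, because the rule is integral. Since $g_f\sP\subset\sP$, it is closed under composition with each $g_f$. By Lemma~\ref{irred} it spans the dual space. Let $L$ be the lattice dual to $W$. Then $g_fL\subset L$, and equality holds because $\det g_f=1$.

There are at least six faces, so some inner face $f$ shares no edge with $f_0$. Then $g_f$ maps $\Delta$ into its interior. So it is loxodromic, and has a simple real eigenvalue on $\RR^4$. A linear map commuting with $G$ therefore has a real eigenvector, and is scalar by Lemma~\ref{irred}. Thus the $G$-invariant bilinear forms make up a line. In a basis of $L$ this line is defined by rational equations. Since $\langle\bn,\bn\rangle=1$ for the vectors of $\sP$, the Lorentz form is rational.
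\bsq

\begin{lemma}\label{field}
There is a squarefree $D\ge1$ such that every $d_e$ lies in $\sqrt D\,\QQ$. If $D>1$, every vertex has even degree. Put $K=\QQ(\sqrt{-D})$, and place the outer tangency points at $0,1,\infty$. Then $G\subset PGL(2,K)$, and for each prime $\fp$ of $K$ the group $G$ fixes a point of the Bruhat--Tits tree of $PGL(2,K_\fp)$.
\end{lemma}

\paragraph{Proof.}
By Lemma~\ref{lattice} every $\lambda(a,b)^2$ is rational. By Lemma~\ref{flower} and \eqref{rec}, both $(d_jd_{j+1})^2$ and $(d_jd_{j+1}-1)^2$ are then rational for consecutive edges at a vertex. So $d_jd_{j+1}$ is rational, and the first claim follows by connectedness. The recurrence \eqref{rec} now gives $[\bs_0,\bs_j]\in\sqrt D\,\QQ$ for even $j$. Since $[\bs_0,\bs_{n-1}]=1$, a vertex of odd degree $n$ forces $D=1$.

We have $id_e\in K$. Passing from face to face through the frames of the edges, we see that all tangency points lie in $K\cup\{\infty\}$. So $G\subset PGL(2,K)$, and the frames are also defined over $K$.

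Let $\mu$ be the ratio of the eigenvalues of $g\in G$, viewed as a $2\times2$ matrix. Its eigenvalues on $\RR^4$ are $|\mu|^{\pm1}$ and $(\mu/|\mu|)^{\pm1}$. They are algebraic integers by Lemma~\ref{lattice}, so $\mu$ is a unit. Hence $g$ fixes a point of each tree. A finitely generated group acting on a tree, each of whose elements has a fixed point, has a common fixed point \cite[I.6.5]{Se}. We apply this to the barycentric subdivision.
\bsq

\section{An Arithmetic Criterion}

Given an apex set, call an edge a {\em spoke} if it contains an apex, and a {\em base} otherwise. We say that $\sC$ has
\begin{itemize}
\item {\em type $T_D$}, for $D=1,2$, if every $d_e$ lies in $\sqrt D\,\ZZ$;
\item {\em type $A_D$}, for $D=2,3$ and a given apex set, if $d_e\in\sqrt D\,\ZZ$ for every spoke and $d_e\in\frac1{\sqrt D}\ZZ$ for every base.
\end{itemize}

\begin{theorem}\label{criterion}
A rule for $\sC$ is integral if and only if either $\sC$ has type $T_1$ or $T_2$, or $\sC$ has type $A_2$ or $A_3$ for an apex set that the rule preserves.
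\end{theorem}

The proof rests on the following lemma, which shows that a denominator on one edge leaves a trace on every face. We keep the assumptions of \S4. Call a prime $p$ {\em bad} if some $d_e^2$ is not $p$-integral. For such a prime put
$$\nu(d_e)=\tfrac12\,{\rm ord}_p(d_e^2),\qquad h=\max_e\,(-\nu(d_e))>0 .$$

\begin{lemma}\label{mark}
For each bad prime $p$, one edge of each face can be marked so that the following hold.
\begin{enumerate}
\item[(a)] Each $g_f$ takes the marked edge of $f_0$ to the marked edge of $f$.
\item[(b)] An edge is marked in both of its faces or in neither.
\item[(c)] Every edge with $\nu(d_e)<0$ is marked.
\item[(d)] Let $e$ be unmarked. If the marked edges of its two faces have a common endpoint, then $\nu(d_e)\ge h$. If they do not, then $p=2$, $h=1$ and $D\equiv3\pmod4$.
\end{enumerate}
\end{lemma}

\paragraph{Proof.}
Take a prime $\fp$ of $K$ above $p$, and let $\nu$ also denote its valuation, normalized by $\nu(p)=1$. Let $\mathcal O$ be the ring of integers of $K_\fp$. The vertices of the tree are the balls in $K_\fp$, and its ends are the points of $K_\fp\cup\{\infty\}$. We scale the metric so that the rays from the vertex $\mathcal O$ to $\alpha,\alpha'\in\mathcal O$ share a segment of length $\nu(\alpha-\alpha')$.

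The tangency points of a face $f$ span a tripod in the tree. It has a center $x_f$ and one ray for each edge of $f$. Let $o$ be a point fixed by $G$. The map $g_f$ fixes $o$ and takes the tripod of $f_0$ to that of $f$. So two quantities are independent of $f$: the distance from $x_f$ to $o$, and the length $\ell$ of the initial part of the path $[x_f,o]$ that lies in the tripod.

Let $f$ and $f'$ share the edge $e$. In the frame of $e$ we have $x_f=\mathcal O$ and $x_{f'}=id_e+\mathcal O$.

Suppose that $\nu(d_e)=-j<0$. The path from $x_f$ to $x_{f'}$ runs a distance $j$ toward $\infty$ and then a distance $j$ away from it. Since $o$ is equidistant from the two ends, both $[x_f,o]$ and $[x_{f'},o]$ contain the midpoint. So both paths follow the ray of $e$ for a distance at least $j$. In particular $\ell\ge h>0$.

In each face we now mark the edge whose ray is followed by the path to $o$. This gives (a) and (c), and gives (b) when $\nu(d_e)<0$. If $\nu(d_e)\ge0$, then $x_f=x_{f'}$ and the two tripods share the ray of $e$, so (b) holds again.

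Let $e$ be unmarked. The marked edges of $f$ and $f'$ have tangency points $\alpha\in\{0,1\}$ and $\alpha'\in\{id_e,1+id_e\}$. The rays from $x_f=x_{f'}$ to these points share a segment of length at least $\ell$, so $\nu(\alpha'-\alpha)\ge h$. If the marked edges have a common endpoint, then $\alpha'-\alpha=id_e$, and $\nu(d_e)\ge h$.

Otherwise $\alpha'-\alpha=id_e+\varepsilon$ with $\varepsilon=\pm1$. Properties (a) and (c) determine the marking, so the conjugate prime $\bar\fp$ gives the same marking. Applying the argument to both primes, we get
$$\nu(id_e+\varepsilon)\ge h,\qquad \nu(-id_e+\varepsilon)\ge h .$$
Adding shows that $\nu(2)\ge h$, so $p=2$ and $h\le1$. Also $\nu(d_e)=0$, so $D$ is odd and $h$ is an integer. Thus $h=1$. Multiplying gives $1+d_e^2\equiv0\pmod4$. Since $d_e^2$ is $D$ times the square of a $2$-adic unit, $D\equiv3\pmod 4$.
\bsq

\paragraph{Proof of Theorem~\ref{criterion}.}
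{\em Necessity.} A configuration of four disks has every $d_e=1$, so we may assume that there are at least five. If no prime is bad, every $d_e$ lies in $\sqrt D\,\ZZ$. Lemma~\ref{ear} gives $D\le3$. If $D=3$, it also makes every degree at least $6$, which Euler's formula forbids. So $\sC$ has type $T_1$ or $T_2$.

Suppose that there are bad primes. We claim that for one of them the second case of Lemma~\ref{mark}(d) never occurs. If not, the only bad prime is $2$, with $h=1$ and $D\equiv3\pmod4$. The marked parameters then lie in $\frac12\sqrt D\,\ZZ$, and the others in $\sqrt D\,\ZZ$. So the product of two parameters in the same face lies in $\frac12D\,\ZZ$. All degrees are even by Lemma~\ref{field}, so some vertex has degree $4$. There \eqref{rec} gives $d_0d_1=2$, which is not in $\frac12D\,\ZZ$. This proves the claim.

Fix such a prime $p$, and call the vertex of a face opposite its marked edge the apex of that face. Two faces sharing an unmarked edge have the same apex. Hence the apex of one face is the apex of every face containing it, and all edges at that vertex are unmarked. By (a), the rule takes the apex of $f_0$ to the apex of each $f$.

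Every other bad prime $p'$ gives the same marking. Otherwise, by (a) and because the $g_f$ preserve orientation, the $p'$-marked edge of each inner face would be a spoke lying on a fixed side, say the left, as seen from the apex. But a spoke between two inner faces is on the left in one and on the right in the other. This contradicts (b).

It follows from (c) and (d) that for each spoke, $d_e^2$ is an integer divisible by $p^{2h}$, for every bad prime $p$ and its own $h$. Lemma~\ref{ear}, applied at an apex, gives $D\le3$ and a spoke with $d_e^2=D$. So $D\in\{2,3\}$, the only bad prime is $D$, and $h=\frac12$. These are the conditions on the parameters in type $A_D$.

It remains to see that the apexes form an apex set. No two of them are adjacent. They have even degree by Lemma~\ref{field}, so deleting them leaves a plane graph whose faces all have even length. That graph is bipartite. Hence every $3$-cycle contains exactly one apex.

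{\em Sufficiency.} Call a triple of mutually tangent disks {\em good} if its curvatures are integers and the number $\kappa$ given by \eqref{dual} lies in $\sqrt D\,\ZZ$. In type $A_D$, where one disk of the triple is the apex, require also that the other two curvatures have sum divisible by $D$. We may place the outer triple so that it is good. Take curvatures $(1,1,4)$, $(1,2,2)$ or $(3,3,3)$ for $D=1,2,3$, with the apex listed first.

Suppose that the face $f=uva$ is good. By \eqref{cross}, the face $f'=uvb$ has
\begin{equation}\label{step}
\beta_b=\beta_a-2d\kappa_f+d^2(\beta_u+\beta_v),\qquad \kappa_{f'}=-\kappa_f+d(\beta_u+\beta_v).
\end{equation}
If $d\in\sqrt D\,\ZZ$, then $\kappa_{f'}\in\sqrt D\,\ZZ$ and $\beta_b-\beta_a\in D\ZZ$. This shows that $f'$ is good in type $T_D$, and in type $A_D$ when $uv$ is a spoke. If $uv$ is a base, then $D$ divides $\beta_u+\beta_v$ and $d\in\frac1{\sqrt D}\ZZ$, and \eqref{step} again shows that $f'$ is good.

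So in any copy of $\sC$ whose outer triple is good, every face is good. The outer triple of each copy in $\sP$ other than $\sC$ is a face of the preceding copy, with the same apex in type $A_D$. By induction all curvatures in $\sP$ are integers.
\bsq

\section{The Classification}

We first reduce to irreducible configurations.

\begin{lemma}\label{split}
Suppose that a $3$-cycle splits $\sC$ into $\sC'$ and $\sC''$. Then $\sC$ has type $T_D$ if and only if both parts do. The same holds for type $A_D$, with a given apex set and its restrictions.
\end{lemma}

\paragraph{Proof.}
An edge not on the cycle keeps its parameter. For an edge of the cycle, the third disk of the cycle appears in the frame of the edge as a disk of diameter $1$ between $a$ and $b$. So $d=d'+d''$. This proves the ``if'' statements.

For the converse, note that $d'=\lambda(a,b')$, where $a$ and $b'$ are neighbors in $\sC$ of both ends of the edge. So $d'$ is a determinant in the frieze at either end, and likewise for $d''$. In type $T_D$, \eqref{rec} shows that $d'^2$ and $d''^2$ are integers. Then $d'=(d^2+d'^2-d''^2)/2d$ lies in $\sqrt D\,\QQ$, and hence in $\sqrt D\,\ZZ$.

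In type $A_D$, use an end that is not an apex. Its neighbors are alternately apexes and non-apexes. Multiply $\bs_j$ by $\sqrt D$ whenever $a_j$ is an apex. The new vectors satisfy a recurrence with integer coefficients, and consecutive ones have determinant $\sqrt D$. So all their determinants lie in $\sqrt D\,\ZZ$. Thus for two neighbors of a non-apex,
\begin{equation}\label{lam}
\lambda\in\sqrt D\,\ZZ\ \text{ if neither is an apex},\qquad \lambda\in\tfrac1{\sqrt D}\ZZ\ \text{ if both are}.
\end{equation}
The first case covers the spokes of the two parts, and the second covers their bases.
\bsq

Next we treat packings with square gaps. A {\em square ring} is a M\"obius image of four equal disks centered at the corners of a square, each touching its two neighbors. Each of its two complementary regions holds a {\em cap}, a disk touching all four. The spokes at a cap have parameter $\sqrt2$. Conversely, by Lemma~\ref{flower}, a disk with four spokes of parameter $\sqrt2$ is the cap of a square ring.

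A {\em square packing} is a finite family of disks with disjoint interiors in which each gap is bounded by a square ring. Capping its gaps gives an Apollonian configuration. We label each edge $e$ of the square packing by
$$c_e=\sqrt2\,d_e-2,$$
where $d_e$ is computed in the capped configuration.

The label has a simple meaning. In the frame of $e=uv$, a square ring containing $e$ consists of $u$, $v$ and two disks of diameter $\frac12$, centered at $\frac14+iy$ and $\frac34+iy$. Its caps are centered at $\frac12+i(y\pm1/\sqrt2)$. If the rings of the two gaps at $e$ have heights $y\le y'$, then $d_e=y'-y+\sqrt2$, and so
\begin{equation}\label{height}
c_e=\sqrt2\,(y'-y).
\end{equation}
In particular, the ring on one side of $e$ and the label $c_e$ determine the ring on the other side.

The labels also form friezes. More generally, let $u$ be a non-apex in a configuration with an apex set, and suppose that all spokes have parameter $q$. Number the neighbors of $u$ so that the apexes have odd index. Then $\bs_{2j\pm1}=(\bs_{2j}+\bs_{2j\pm2})/q$, which gives
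\begin{equation}\label{even}
\bs_{2j-2}+\bs_{2j+2}=(q\,d_{2j}-2)\,\bs_{2j},\qquad [\bs_{2j},\bs_{2j+2}]=q .
\end{equation}
So the vectors $\bs_{2j}/\sqrt q$ form a frieze with entries $q\,d_{2j}-2$.

Call a square packing {\em admissible} if $\lambda(a,b)\in\sqrt2\,\ZZ$ for any two distinct neighbors $a,b$ of a common disk. By \eqref{even}, this holds exactly when all the labels are integers. One example is the {\em cube packing}, formed by eight equal disks on the round sphere centered at the vertices of a cube. Its friezes have period $3$, so all its labels are $1$.

\begin{lemma}\label{cubes}
The tangency graphs of admissible square packings are exactly the cube trees.
\end{lemma}

\paragraph{Proof.}
Start from a square ring, whose labels are $0$. Into any gap we may insert four disks that complete its ring to a M\"obius image of the cube packing. By \eqref{height} this raises four labels by $1$, and the new edges have label $1$. So every cube tree is realized by an admissible packing.

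For the converse we use induction on the number $V$ of disks. A vertex has degree $2$ exactly when one of its labels is $0$, and then both are. So if one vertex has degree $2$, all do, and the graph is a $4$-cycle.

Otherwise each vertex carries a frieze of period at least $3$ with integer entries. Lemma~\ref{ear} with $D=1$ gives an entry equal to $1$. Renumbering so that this entry is $d_0$, and applying the lemma again, gives a second one. So at least $V$ edges have label $1$. Each lies in two faces, and there are only $V-2$ faces. Hence some gap has at least three edges with label $1$.

Take an image of the cube packing that has this gap as one of its gaps. Across each edge with label $1$, the two packings have the same ring. Two of these edges are opposite, so all eight disks of the cube belong to our packing.

The remaining disks lie in the other five gaps of the cube. For each of those gaps, its ring together with the disks inside it forms a square packing with fewer than $V$ disks. It is admissible, because that condition passes to subfamilies. By induction its graph is a cube tree. Our graph is obtained by gluing these five trees to faces of one cube, so it is a cube tree.
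\bsq

\begin{theorem}\label{list}
Let $\sC$ be irreducible. It has type $T_1$ exactly when it is the tetrahedron, and type $T_2$ exactly when it is the octahedron. It has type $A_2$ exactly when it is a capped cube tree, and type $A_3$ exactly when it is a capped $6$-cycle.
\end{theorem}

\paragraph{Proof.}
Suppose that all parameters at a vertex $u$ lie in $\sqrt D\,\ZZ$, and let $m$ be as in Lemma~\ref{ear}. That lemma gives two neighbors of $u$, $m-1$ steps apart, which touch. With $u$ they form a $3$-cycle, and this must bound a face. So $u$ has degree $m$, and all its parameters equal $\sqrt D$.

In type $T_1$ every degree is therefore $3$, and in type $T_2$ every degree is $4$. These are the tetrahedron and the octahedron. Conversely, their symmetric realizations have all parameters equal to $1$ and to $\sqrt2$.

In type $A_D$ every apex has degree $m$, and every spoke has parameter $\sqrt D$. So $\sC$ is obtained by capping a connected plane graph $Q$ whose faces are $m$-gons. If $D=2$, the non-apexes form a square packing, which is admissible by \eqref{lam}. Lemma~\ref{cubes} shows that $Q$ is a cube tree. Conversely, by that lemma and the uniqueness of realizations, every capped cube tree has type $A_2$.

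If $D=3$, the faces of $Q$ are hexagons, so Euler's formula gives a vertex of degree $2$. By \eqref{even}, a vertex of $Q$ has degree $2$ exactly when one of its bases has $\sqrt3\,d_e=2$, and then both do. So all vertices of $Q$ have degree $2$, and $Q$ is a $6$-cycle. Conversely, the symmetric hexagonal bipyramid has spokes of parameter $\sqrt3$ and bases of parameter $2/\sqrt3$.
\bsq

\paragraph{Proof of Theorem~\ref{main}.}
By Lemma~\ref{split} and Theorem~\ref{list}, the types $T_1$, $T_2$, $A_2$ and $A_3$ are the configurations in (i), (ii), (iii) and (iv) respectively. The result now follows from Theorem~\ref{criterion}.
\bsq

\paragraph{Proof of Corollaries~\ref{cor1} and \ref{cor2}.}
The types do not depend on the outer face. A tree of $k$ cubes has $4k+4$ vertices and $4k+2$ faces, so capping it gives $8k+6$ disks, of which $8k+3$ are inner. This proves Corollary~\ref{cor1}.

Suppose that $\sC$ has an integral rule but is not of type $T_1$ or $T_2$. By the proof of Theorem~\ref{criterion}, some $d_e^2$ is not an integer. This edge must be a base, which fixes the apex in the two faces containing it. The apex of one face determines the apex of each adjacent face. So the apex set is unique, and so is the integral rule. Finally, if $\sC$ has a threefold rotational symmetry of its outer face, then all rules generate the same packing. If one of them is integral, all are.
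\bsq

\section{Concluding Remarks}

The curvatures in \eqref{ex1} and \eqref{ex2} are computed from \eqref{step}, starting with $\kappa_{f_0}=-3\sqrt3$ and $\kappa_{f_0}=-2\sqrt2$. The first example is the hexagonal bipyramid. The second is the capped cube, whose bases have parameter $3/\sqrt2$. The capped trees of two or more cubes give integral packings with $19,27,35,\dots$ new circles in each gap.

Two restrictions in Theorem~\ref{main} are used in the proof. The maps $g_f$ preserve orientation, and they are chosen once and then used at every stage. If mirror images are allowed, the group may exchange the two trees above a split prime, and Lemma~\ref{mark} would need a replacement. If the choices may vary from one stage to the next, there is no longer a group to which Lemma~\ref{lattice} applies. We have not classified integral packings under either of these wider definitions.

\end{document}
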